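# The Dynamical Content of the Topological Equation of Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of motion proposed by Spaans for a complex four-component wave function on a lattice of three-tori is analyzed for smooth periodic data of any size. It is equivalent to the wave map equation into $S^7$ with an undetermined real force along the Hopf fibres. Every solution conserves the complex span of its data, six complex charges, and a homotopy class. These invariants are proved to be complete: two states are joined exactly by a smooth solution if and only if their invariants agree. This is a global exact controllability theorem for (3+1)-dimensional wave maps in which only one of the seven field directions is forced. The same classification holds for nowhere vanishing solutions of the equation without the phase field. In particular, every smooth state lies on a smooth time-periodic solution, and the equations do not determine the mass-energy fluctuations.

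## 1. Introduction

A basic question for any proposed law of motion is which futures it allows from a given present. This work answers that question for the equation of motion which is the main result of Spaans [1].

The following elements of [1] are needed. The wave function $q_\lambda$ has four complex components and is periodic in space. Its density is $q^\mu q_\mu=\sum_\mu|q_\mu|^2$. At constant topological charge it obeys

$$q^\mu(q_\lambda\Box q_\mu-q_\mu\Box q_\lambda)=0.\tag{1}$$

Charge fluctuations add a real phase $\phi$ and a constraint, normalized here to one:

$$4\pi i\,\partial_\nu\phi\,[(\partial^\nu q_\lambda)q^\mu q_\mu-(\partial^\nu q_\mu)q^\mu q_\lambda]=q_\lambda q^\mu\Box q_\mu-q^\mu q_\mu\Box q_\lambda,\qquad q^\mu q_\mu=1.\tag{2}$$

These are Eqs. (5b), (6) and (7) of [1]. There and in the sequels [2], they are expected to fix the statistics of mass-energy fluctuations and the course of inflation. The explicit solutions used for this are those of linear wave equations, and no general solution theory appears to have been given.

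The closest mathematical results are the following. Free wave maps from 3+1 dimensions into spheres can become singular [3]. Coron, Krieger and Xiang [4] proved that two states of a wave map on a *circle* can be joined by a localized force exactly when they are homotopic, and asked about higher dimensions. Their force may point in any tangent direction. The force met below may act anywhere in space, but has a single direction. Morancey and Nersesyan [5] obtained simultaneous global exact controllability for several one-dimensional Schrödinger equations with a common potential. For one scalar wave equation on a torus, approximate controllability by finitely many potentials is proved in [6].

The proof borrows several ideas. Short strong pulses are used as in [6], and the resulting reversal resembles Hahn's spin echo [7]. Linearizing about a specially built solution is Coron's return method [8], and choosing one of maximal rank goes back to Sussmann [9]. Section 3.3.1 adapts the microlocal analysis of Dehman and Lebeau, and of Cui, Laurent and Wang [10]. The main new step, in §3.2, shows that a force with one direction leaves no hidden invariant.

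The plan is as follows. Section 2 reduces the equation and states the classification. Section 3 proves it. Section 4 treats (1) and derives the physical consequences. Section 5 discusses what remains open.

## 2. The Equation of Motion and the Role of the Phase

### 2.1 Mathematical Formulation

Space is a flat torus $\mathbb T^3$, and $\Box=\partial_\nu\partial^\nu=\partial_t^2-\Delta$. The product $a\cdot b=\sum a_\lambda b_\lambda$ is complex *bilinear*. Functions are smooth unless stated otherwise, and states converge in $C^\infty(\mathbb T^3)$.

Equation (2) says that $\Box q+4\pi i\,\partial_\nu\phi\,\partial^\nu q$ is a complex multiple of $q$. Equivalently, $\Omega=e^{2\pi i\phi}q$ satisfies $\Box\Omega=V\Omega$ for some complex function $V$. The constraint $|\Omega|=1$ fixes only the real part of $V$. Hence (2) is equivalent to

$$\Box\Omega=V\Omega,\qquad V=if-\partial_\nu\bar\Omega\cdot\partial^\nu\Omega,\qquad|\Omega|=1,\tag{3}$$

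with an arbitrary real function $f(t,x)$, called the *force*. Conversely, any solution of (3) and any real $\phi$ give a solution $q=e^{-2\pi i\phi}\Omega$ of (2). For $f=0$, (3) is the wave map equation.

A *state* is a set of smooth Cauchy data $X=(\Omega,p)$, where $p=\partial_t\Omega$, with $|\Omega|=1$ and $\mathrm{Re}\,\bar\Omega\cdot p=0$. The constraint propagates, since $n=|\Omega|^2-1$ obeys $\Box n=-2(\partial_\nu\bar\Omega\cdot\partial^\nu\Omega)n$.

The standard local theory will be used. For $s\ge2$ the space $H^s$ is an algebra. The data in $H^{s+1}\times H^s$ and forces in $L^1_tH^s$ for which the solution exists on $[0,T]$ therefore form an open set, on which the solution map is smooth. Higher regularity persists while the $H^3\times H^2$ norm is finite.

A *history* is a solution on $[0,T]$ which starts at a state, and whose force is smooth apart from finitely many jumps in time. It is *regular* if the force is smooth and vanishes to infinite order at $t=0$ and $t=T$. Regular histories are smooth and join smoothly. By density in $L^1_tH^s$, every history is a limit of regular ones with the same initial state and duration.

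### 2.2 The Invariants and the Classification

All components of $\Omega$ solve the same scalar linear equation. This gives three invariants.

1. The complex span $E\subset\mathbb C^4$ of all the values $\Omega(x)$ and $p(x)$. Indeed, for constant $c$, the function $c\cdot\Omega$ vanishes identically if its Cauchy data vanish at one time.
2. The antisymmetric matrix of charges
$$W_{\lambda\mu}=\int_{\mathbb T^3}(\Omega_\lambda p_\mu-\Omega_\mu p_\lambda)\,dx.\tag{4}$$
Indeed, the current $\Omega_\lambda\partial_\nu\Omega_\mu-\Omega_\mu\partial_\nu\Omega_\lambda$ has zero divergence.
3. The homotopy class of $\Omega$ as a map into the unit sphere of $E$. It consists of three winding numbers if $\dim E=1$ and a degree if $\dim E=2$. It is trivial otherwise.

**Theorem 1.** *Two states are the initial and final data of a smooth solution of (3), and thus of (2), if and only if they have the same span, charges and homotopy class. In that case a regular history of duration $T$ joins them for every sufficiently large $T$.*

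Necessity has just been shown. For sufficiency, a constant unitary transformation makes $E=\mathbb C^N$ with $1\le N\le4$. Through the end of Section 3, all fields take values in $\mathbb C^N$. The *sector* $\mathcal M$ is the set of states with span $\mathbb C^N$, given charges and given homotopy class.

### 2.3 Phase Pulses

**Lemma 1.** *Let $X=(\Omega_0,p_0)$ be a state, and write $p_0=p_0^\perp+ia_0\Omega_0$ with $ia_0=\bar\Omega_0\cdot p_0$. Let $\alpha$ and $a_1$ be real functions on $\mathbb T^3$, and let $X_\epsilon\to X$ be states. For small $\epsilon$ there is a history of duration $\epsilon$ from $X_\epsilon$ whose final state tends to*

$$\big(e^{i\alpha}\Omega_0,\ e^{-i\alpha}p_0^\perp+ia_1e^{i\alpha}\Omega_0\big).\tag{5}$$

*Proof.* Fix a smooth $\beta$ on $[0,1]$, equal to 0 near 0 and to 1 near 1. Put

$$\theta=\beta(t/\epsilon)\,[\alpha+(t-\epsilon)(a_1-a_0)],\qquad f=\Box\theta,\qquad\Omega=e^{i\theta}q.$$

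Then (3) becomes

$$\Box q+2i\,\partial^\nu\theta\,[\partial_\nu q-(\bar q\cdot\partial_\nu q)q]+(\partial_\nu\bar q\cdot\partial^\nu q)q=0.\tag{6}$$

In every $H^s$ one has $\nabla\theta=O(1)$ and $\theta_t=\epsilon^{-1}\beta'\alpha+O(1)$. Let $y=\|q\|_{H^{s+1}}+\|q_t\|_{H^s}$ with $s\ge2$. While $\|q(t)-q(0)\|_{H^s}\le1$, the energy inequality gives

$$y(t)\le Cy(0)+C\int_0^t(\epsilon^{-1}y+1+y^3)\,dt'.\tag{7}$$

Also $\|q(t)-q(0)\|_{H^s}\le\epsilon\sup y$. Gronwall's inequality and a continuity argument bound $y$ on $[0,\epsilon]$, uniformly for small $\epsilon$.

Thus $q=\Omega_0+o(1)$ in every $H^s$, and

$$\partial_tq_t=-2i\epsilon^{-1}\beta'\alpha\,[q_t-(\bar\Omega_0\cdot q_t)\Omega_0]+o(\epsilon^{-1}).$$

Integration gives $\bar q\cdot q_t=ia_0+o(1)$ throughout, and $q_t(\epsilon)\to e^{-2i\alpha}p_0^\perp+ia_0\Omega_0$. At $t=\epsilon$ one has $\theta=\alpha$ and $\theta_t=a_1-a_0$, which yields (5). ∎

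The passage from $X$ to (5) is called a *pulse*. With $D_\nu=\partial_\nu-\bar\Omega\cdot\partial_\nu\Omega$, it multiplies $\Omega$ by $e^{i\alpha}$ and $D_0\Omega$ by $e^{-i\alpha}$.

### 2.4 Reversal and Waiting

Write $X\leadsto_TY$ if histories of duration $T$ from $X$ end arbitrarily near $Y$. By continuous dependence this relation is transitive, with the durations adding.

**Lemma 2.** *(a) $X\leadsto_TX$ for every state $X$ and every $T>0$. (b) If a history of duration $T$ leads from $X$ to $Y$, then $Y\leadsto_{T'}X$ for every $T'>T$.*

*Proof.* The pulses with $\alpha=\pm\pi/2$ and $a_1=-a_0$ send $(\Omega,p)$ to $(\pm i\Omega,\mp ip)$. If $\Omega(t)$ has force $f(t)$, then $i\Omega(T-t)$ has force $f(T-t)$. A pulse, the reversed force and the opposite pulse therefore undo any history as $\epsilon\to0$.

For (a) with $T$ small, evolve with $f=0$ for a time $T/2-\epsilon$ and apply the first pulse. Evolve again with $f=0$ for $T/2-\epsilon$ and apply the second. The final state tends to $X$. Transitivity gives all $T$. For (b), undo the history in time $T+2\epsilon$ and use (a) for the remaining time. ∎

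In particular, histories of every duration start at every state.

## 3. The Completeness of the Invariants

### 3.1 Preliminaries

#### 3.1.1 Adjoint Fields and Polarizations

Fix a history and put $P=\Box-V$. A variation $g$ of the force produces a variation $v$ of $\Omega$, with zero initial data and $\mathrm{Re}\,\bar\Omega\cdot v=0$. It obeys

$$Pv=h\Omega,\qquad h=\delta V=ig-2\,\mathrm{Re}(\partial_\nu\bar\Omega\cdot\partial^\nu v).\tag{8}$$

An *adjoint field* is a solution of

$$P\psi=m\bar\Omega,\qquad m=-2\,\mathrm{Re}(\partial_\nu\psi\cdot\partial^\nu\Omega+V\psi\cdot\Omega),\tag{9}$$

with $\mathrm{Re}\,\psi\cdot\Omega=0$. This condition propagates from the Cauchy data, because (9) gives $\Box\,\mathrm{Re}\,\psi\cdot\Omega=0$. From (8) and (9),

$$\frac d{dt}\,\mathrm{Re}\int(\psi\cdot v_t-\psi_t\cdot v)\,dx=-\int g\,\mathrm{Im}(\psi\cdot\Omega)\,dx.\tag{10}$$

Call $\psi$ *silent* if $\psi\cdot\Omega\equiv0$. Silent fields are the first-order obstructions to moving the final state. For a silent field, $\Box(\psi\cdot\Omega)=0$ gives

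$$m=-2\,\partial_\nu\psi\cdot\partial^\nu\Omega,\tag{11}$$

so the right side is real.

For a constant antisymmetric matrix $A$, the field $\psi=A\Omega$ is silent. The pairing in (10) is then the variation of $\mathrm{Re}\int A\Omega\cdot p\,dx$, which is a real linear function of $W$.

The high-frequency analogue lives on a *ray* $t\mapsto(t,x_0+t\omega)$, with $|\omega|=1$. A prime denotes differentiation along the ray. A *polarization* is a solution of

$$c'=m\bar\Omega,\qquad m=-\mathrm{Re}(c\cdot\Omega'),\qquad\mathrm{Re}\,c\cdot\Omega=0.\tag{12}$$

This says that $\bar c$ is parallel on $S^{2N-1}$ along the image of the ray, so $|c|$ is constant. Call $c$ *silent* if $c\cdot\Omega\equiv0$. In that case $m=-c\cdot\Omega'$. A history *observes* a ray if the only silent polarization on it is zero.

A state together with adjoint data, or with data $(x_0,\omega,c)$, is *permanently silent* if the resulting field is silent along every history from that state. This property is preserved by forward evolution and by limits.

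**Lemma 3.** *A pulse preserves permanent silence. It multiplies $\psi$ by $e^{i\alpha}$ and $D_0\psi$ by $e^{-i\alpha}$, and it leaves $(x_0,\omega,c)$ unchanged.*

*Proof.* It suffices to compute the limits along the histories of Lemma 1. Put $\psi=e^{i\theta}\chi$. Since $\chi\cdot q=0$, Eqs. (9) and (11) give

$$\Box\chi+2i\,\partial^\nu\theta\,[\partial_\nu\chi-(\bar q\cdot\partial_\nu q)\chi]+(\partial_\nu\bar q\cdot\partial^\nu q)\chi=-2(\partial_\nu\chi\cdot\partial^\nu q)\bar q.$$

The coefficients are bounded in $L^1_tH^s$, so $(\chi,\chi_t)$ stays bounded and $\chi=\psi(0)+o(1)$. As in Lemma 1, $\chi_t-ia_0\chi$ is multiplied by $e^{-2i\alpha}$ in the limit. This is the stated rule for $\psi$. For a silent polarization, $|c'|=|c\cdot q'|$ is bounded, so $c$ changes by $O(\epsilon)$. ∎

#### 3.1.2 The Light Cone

**Lemma 4.** *Fix a regular history and a space-time point $\mathsf x=(t_1,x_1)$ with $t_1>\operatorname{diam}\mathbb T^3$. Let the scalar $k$ solve $Pk=0$. Suppose that, for every $h$ arising in (8), the solution of $Pz=hk$ with zero initial data vanishes at $\mathsf x$. Then $k\equiv0$.*

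*Proof.* Write $h=ig+\mathcal Kg$. The energy inequality gives $\|\mathcal Kg(t)\|_{H^2}\le C\int_0^t\|g\|_{H^2}$. Extend $\mathcal K$ complex linearly. By this Volterra bound, $i+\mathcal K$ is invertible on complex $L^1_tH^2$. The functional $h\mapsto z(\mathsf x)$ is continuous and complex linear, so it vanishes for *all* complex $h$.

On the covering space, the retarded kernel of $P$ is $G_0+G_0VG_0+\cdots$. Here $G_0$ is the free kernel, a positive measure on the light cone. Since $G_0*G_0$ equals $1/8\pi$ inside the cone, the remaining terms sum to a locally bounded function. After projection to the torus, the singular part of the kernel is therefore a positive measure whose support is the whole backward cone of $\mathsf x$. The product of $k$ with the kernel is zero, so $k=0$ on that cone.

On the covering space put

$$e(t)=\int_{|x-x_1|<t_1-t}(|k_t|^2+|\nabla k|^2+|k|^2)\,dx.$$

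The flux through the cone involves only $k$ and its tangential derivatives, so it vanishes. Hence $|\dot e|\le Ce$, and $e(t_1)=0$ gives $e(0)=0$. The ball at $t=0$ covers the torus, so $k$ has zero Cauchy data. ∎

### 3.2 The Absence of Hidden Invariants

#### 3.2.1 Permanently Silent Fields

**Lemma 5.** *A permanently silent adjoint field over a state of $\mathcal M$ equals $A\Omega$ for a constant antisymmetric matrix $A$.*

*Proof.* The first step is to show $m=0$. Define

$$S_{\mu\nu}=\partial_\mu\psi\cdot\partial_\nu\Omega+\partial_\nu\psi\cdot\partial_\mu\Omega,\qquad\sigma=S_{11}+S_{22}+S_{33}.$$

Since $\psi\cdot\Omega=0$, one may replace $\partial$ by $D$ in $S_{\mu\nu}$. By Lemma 3, a pulse multiplies $S_{00}$ by $e^{-2i\alpha}$ and the spatial components $S_{jk}$ by $e^{2i\alpha}$.

By (11), $S_{00}-\sigma=-m$ is real. Thus $e^{-2i\alpha}S_{00}-e^{2i\alpha}\sigma$ is real for every $\alpha$, which forces

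$$S_{00}=-\bar\sigma,\qquad m=2\,\mathrm{Re}\,\sigma.\tag{13}$$

Let $\Theta_{\mu\nu}=S_{\mu\nu}+\frac12\eta_{\mu\nu}m$, with $\eta$ the Minkowski metric. Equations (3), (9) and (11) give

$$\partial^\mu\Theta_{\mu\nu}=V\partial_\nu(\psi\cdot\Omega)+m\,\bar\Omega\cdot\partial_\nu\Omega.$$

The right side is imaginary, so the symmetric tensor $\mathrm{Re}\,\Theta$ is conserved. Hence $\partial_t^2\,\mathrm{Re}\,\Theta_{00}=\partial_j\partial_k\,\mathrm{Re}\,\Theta_{jk}$. By (13), $\mathrm{Re}\,\Theta_{00}=0$ at all times and $\mathrm{Re}\,\Theta_{jk}=\mathrm{Re}(S_{jk}-\sigma\delta_{jk})$. The resulting spatial identity holds for all permanently silent data, and so also after any pulse:

$$\partial_j\partial_k\,\mathrm{Re}\,[e^{2i\alpha}(S_{jk}-\sigma\delta_{jk})]=0\qquad\text{for every }\alpha(x).$$

Near any point $x_0$ take $\alpha=\alpha_0+\frac12\kappa|x-x_0|^2$. The coefficient of $\kappa$ at $x_0$ is $\mathrm{Re}[2ie^{2i\alpha_0}(\sigma-3\sigma)]$. It vanishes for all $\alpha_0$, so $\sigma=0$ and $m=0$.

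Thus $P\psi=0$ along *every* history from the given state. Fix a regular one of duration greater than $\operatorname{diam}\mathbb T^3$ and vary its force. Then

$$P\,\delta\psi=h\psi,\qquad Pv=h\Omega,\qquad\Omega\cdot\delta\psi+\psi\cdot v=0.$$

For fixed $\mathsf x$ as in Lemma 4, put $z=\Omega(\mathsf x)\cdot\delta\psi+\psi(\mathsf x)\cdot v$ and $k=\Omega(\mathsf x)\cdot\psi+\psi(\mathsf x)\cdot\Omega$. That lemma yields

$$\Omega(\mathsf x)\cdot\psi(\mathsf y)+\psi(\mathsf x)\cdot\Omega(\mathsf y)=0\qquad\text{for all }\mathsf y.\tag{14}$$

The admissible $\mathsf x$ fill a time slab, so the vectors $\Omega(\mathsf x)$ span $\mathbb C^N$. Choosing a basis among them shows that $\psi=A\Omega$ with $A$ constant. Then (14) gives $A+A^T=0$. ∎

#### 3.2.2 Permanently Silent Polarizations

**Lemma 6.** *A permanently silent polarization over a state of $\mathcal M$ is zero.*

*Proof.* Use orthonormal coordinates centred at the current point of the ray, with the first axis along $\omega$. Put $y_\nu=c\cdot\partial_\nu\Omega$ on the ray. Each identity below holds for all permanently silent data. It may therefore be differentiated along the ray, or applied after a pulse.

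The number $m=-(y_0+y_1)$ is real. A pulse multiplies $y_0$ by $e^{-i\alpha}$ and $y_1$ by $e^{i\alpha}$. Hence $y_1=\bar y_0$, and $y_0-y_1$ is imaginary. From (12),

$$y_\nu'=m\,\bar\Omega\cdot\partial_\nu\Omega+c\cdot\partial_\nu(\partial_0+\partial_1)\Omega.\tag{15}$$

The first term on the right is imaginary, and $c\cdot\Box\Omega=0$. The real part of $(y_0-y_1)'$ therefore gives

$$\mathrm{Re}\;c\cdot(\partial_2^2+\partial_3^2)\Omega=0.$$

After a pulse which locally equals $\alpha_0+\kappa x^2$, where $x^2$ is the second coordinate, this reads

$$\mathrm{Re}\;e^{i\alpha_0}[c\cdot(\partial_2^2+\partial_3^2)\Omega+2i\kappa y_2]=0.$$

Hence $y_2=0$, and so $y_2'=0$.

Apply a pulse with $\alpha=a_1=0$. It makes $\bar\Omega\cdot p=0$ and leaves the $y_\nu$ unchanged. Then apply one with $a_1=0$ and locally $\alpha=x^2$, which sends $(\Omega,p)$ to $(e^{i\alpha}\Omega,e^{-i\alpha}p)$. The right side of (15) for $\nu=2$ changes by

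$$i(m-y_0+y_1)=-2iy_0.$$

It vanishes both before and after the pulse. Hence $y_0=y_1=m=0$.

Thus $c$ is a constant vector along every history, and $k=c\cdot\Omega$ vanishes on the ray whatever the force. Apply Lemma 4 with $z=c\cdot v$ and $\mathsf x$ a late point of the ray. It gives $c\cdot\Omega\equiv0$, so $c=0$. ∎

#### 3.2.3 One History for All Rays

**Lemma 7.** *From every $X\in\mathcal M$ there starts a regular history which observes all rays.*

*Proof.* On a given ray the silent polarizations form a space of dimension at most $2N-1$. If it is nonzero, Lemma 6 provides a continuation of the history which lowers its dimension. Each ray is therefore observed by some history from $X$.

Observation means that the form $\int|c\cdot\Omega|^2dt$ is positive definite. This condition is open in the ray, the initial state and the force. The space $\mathbb T^3\times S^2$ of rays is compact. Hence there are forces $f_1,\dots,f_l$, a number $\delta>0$ and a neighbourhood $\mathcal U$ of $X$ with the following property. For each $(x_0,\omega)$, some $f_j$, started anywhere in $\mathcal U$, observes all rays $(x,\omega)$ with $|x-x_0|<\delta$.

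Let $\tau$ exceed twice the longest duration of these forces. For any finite sequence $j_0,j_1,\dots$ there is a history from $X$ which lies in $\mathcal U$ at each time $n\tau$ and then applies $f_{j_n}$. To construct it, work backwards from the last step. Given a neighbourhood $\mathcal U_{n+1}$ of $X$, Lemma 2(b) extends $f_{j_n}$ to a force of duration $\tau$ which takes $X$ into $\mathcal U_{n+1}$. The same force takes some neighbourhood $\mathcal U_n\subset\mathcal U$ of $X$ into $\mathcal U_{n+1}$.

Choose $K$ so that among any $K+1$ points of $\mathbb T^3$ two are closer than $\delta$. Prescribe $j_n=j$ for

$$n=k(K+1)^j,\qquad1\le k\le K,\quad1\le j\le l.$$

These integers are distinct, and the other $j_n$ are arbitrary. Given a ray, select its index $j$. By the pigeonhole principle, $k(K+1)^j\tau\omega$ lies within $\delta$ of zero in $\mathbb T^3$ for some $1\le k\le K$. At that time the ray is back within $\delta$ of $x_0$, and $f_j$ observes it. A sufficiently close regular history still observes every ray. ∎

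### 3.3 Construction of the Connecting Solution

#### 3.3.1 The Linearized Equation

Fix a regular history on $[0,T]$ which observes all rays. The tangent bundle of $S^{2N-1}$ is trivial along $\Omega$, because $S^1,S^3,S^7$ are parallelizable and every map $\mathbb T^3\to S^5$ is null-homotopic. Let the columns of the real matrix $F(t,x)$ be an orthonormal frame of it. With $v=Fu$, the tangential part of (8) is

$$\Box u+2\Gamma^\nu\partial_\nu u+Bu=g\,b,\qquad\Gamma_\nu=F^T\partial_\nu F,\qquad b=F^T(i\Omega),$$

where $B$ is a smooth matrix. Put $J=(1-\Delta)^{1/2}$ and $w_\pm=u_t\pm iJu$. Then $w=(w_+,w_-)$ obeys

$$\partial_tw=[\mathrm{diag}(iJ,-iJ)+R(t)]\,w+g\,\mathbf b,\qquad\mathbf b=(b,b).\tag{16}$$

Here $R$ is a pseudodifferential operator of order zero. Its diagonal blocks have principal symbol $-(\Gamma_0+\omega^j\Gamma_j)$, with $\omega=\mp\xi/|\xi|$.

Let $U(T,t)$ be the propagator of (16), and let $\mathcal Lg=w(T)$ for zero initial data. Choose $\rho(t)$ positive on $(0,T)$ and vanishing to infinite order at both ends. With $L^2$ adjoints, define

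$$\Lambda=\mathcal L\rho\mathcal L^*=\int_0^T\rho\,U(T,t)\,\mathbf b\mathbf b^T\,U(T,t)^*\,dt.$$

Let $\mathcal H$ be the real subspace $w_-=\bar w_+$ of $H^2$. It is preserved by $U$, $U^*$ and $\Lambda$, and $\mathcal L^*Z$ is real for $Z\in\mathcal H$.

**Lemma 8.** *The kernel of $\Lambda$ in $\mathcal H$ is finite-dimensional and consists of smooth functions. It corresponds through (10) to the silent adjoint fields. If $\Pi$ is the $L^2$ projection onto it, then $\Lambda+\Pi$ is invertible on $\mathcal H$.*

*Proof.* Write $\simeq$ for equality up to operators bounded from $H^s$ to $H^{s+1}$ for all $s$, uniformly in time. Egorov's theorem [11] states that conjugation by $e^{\pm itJ}$ turns an operator of order zero with principal symbol $a(x,\xi)$ into a smooth family with principal symbol $a(x\pm t\xi/|\xi|,\xi)$.

Replacing $w_\pm$ by $w_\pm\pm(2iJ)^{-1}R_{\pm\mp}w_\mp$ removes the off-diagonal blocks of $R$ up to order $-1$. Duhamel's formula then gives

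$$U(T,t)\simeq\mathrm{diag}\big(Q_+e^{i(T-t)J},\,Q_-e^{-i(T-t)J}\big),$$

where

$$\partial_tQ_\pm\simeq-Q_\pm\,e^{\pm i(T-t)J}R_{\pm\pm}\,e^{\mp i(T-t)J},\qquad Q_\pm(T)=1.$$

By Egorov's theorem, $Q_\pm(t)$ may be taken to be a smooth family of order zero. Its principal symbol is parallel transport from time $t$ to time $T$, along the ray of direction $\mp\xi/|\xi|$ which ends at $x$.

The diagonal blocks of $\Lambda$ therefore have principal symbol $\int\rho\,\tilde b\,\tilde b^Tdt$, where $\tilde b(t)$ is the value of $b$ on the ray, transported to time $T$. A null vector of this matrix gives a parallel field everywhere orthogonal to $i\Omega$, that is, a silent polarization. So the symbol is positive definite.

The off-diagonal blocks are $\simeq\int\rho\,M(t)\,e^{\pm2i(T-t)J}Q_\mp(t)^*dt$, with $M(t)$ a smooth family of order zero. Integration by parts in $t$ shows that they are $\simeq0$.

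Thus $\Lambda$ is elliptic up to an operator which gains a derivative. A parametrix shows that it is Fredholm on $L^2$, and that $\Lambda Z\in H^s$ implies $Z\in H^s$. Since $\Lambda$ is self-adjoint, $\Lambda+\Pi$ is invertible on $L^2$, and hence on $\mathcal H$.

Finally, $\Lambda Z=0$ means that $Z$ annihilates the range of $\mathcal L$. Every smooth functional of $(u,u_t)$ at time $T$ is the pairing in (10) with unique adjoint data. By (10), it annihilates that range exactly when the adjoint field is silent. ∎

#### 3.3.2 Exact Attainment of an Open Set

**Lemma 9.** *From every $X\in\mathcal M$ there starts a regular history, of duration $T$ and with final state $Y_0$, such that every $Y\in\mathcal M$ near $Y_0$ is reached exactly from $X$ by a regular history of duration $T$.*

*Proof.* Among the regular histories from $X$ which observe all rays, choose one whose space of silent adjoint fields has least dimension. Call its force $f$.

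Any regular extension still observes all rays, and its silent fields restrict injectively to those of the chosen history. By minimality this restriction is onto. Every silent field of the chosen history is therefore permanently silent at $Y_0$, and equals $A\Omega$ by Lemma 5. So each element of $\ker\Lambda$, regarded as a functional, is a real linear function of $dW$.

For a state $Y=(\Omega,p)$ near $Y_0$, put $u=F^T\Omega$ and $u_t=F^Tp+F_t^T\Omega$, with $F$ and $F_t$ taken at time $T$. Let $w(Y)\in\mathcal H$ be the corresponding pair $w_\pm$. This is a chart for $H^3\times H^2$ states, with $w(Y_0)=0$. In this chart $dW(0)$ is injective on $\ker\Lambda$. Indeed, if $Z\in\ker\Lambda$ and $dW(0)Z=0$, then $\langle Z,Z\rangle=0$ by the previous paragraph.

For small $Z\in\mathcal H$, let $Y_Z$ be the final state produced from $X$ by the force $f+\rho\mathcal L^*Z$. The smooth map

$$\Phi(Z)=w(Y_Z)+\Pi Z$$

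has $\Phi(0)=0$ and $d\Phi(0)=\Lambda+\Pi$. By the inverse function theorem, for $Y$ near $Y_0$ there is a small $Z$ with

$$w(Y_Z)=w(Y)-\Pi Z.$$

The injectivity of $dW(0)$ on $\ker\Lambda$ gives $\|\Pi Z\|\le C|W(Y_Z)-W(Y)|$. If $Y\in\mathcal M$, the right side is zero. Hence $Y_Z=Y$.

It remains to show that $Z$ is smooth, for which Angenent's parameter method [12] is used. Let a superscript $a$ denote translation by $a\in\mathbb R^3$. Define $\Phi^a$ like $\Phi$, but with $X$, $f$, $F$ and $\ker\Lambda$ translated, so that $\Phi^a(Z^a)=w(Y)^a$.

The translated objects are smooth functions. Translation changes only the bounded operator $R$ and the vector $\mathbf b$ in (16), so the propagator depends smoothly on $a$ in operator norm. Hence $(a,Z)\mapsto\Phi^a(Z)$ is smooth, and so is $a\mapsto w(Y)^a$. The curve $a\mapsto Z^a$ is continuous in $\mathcal H$, and the implicit function theorem now makes it smooth. This means that $Z\in C^\infty$. The force $f+\rho\mathcal L^*Z$ is then smooth and vanishes to infinite order at both ends. ∎

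#### 3.3.3 The Topology of a Sector

Call a map $\Omega$ *spanning* if its values alone span $\mathbb C^N$. Such a map can carry any charges. To see this, take a function $\zeta\ge0$ for which $G=\int\zeta\,\Omega\Omega^\dagger dx$ is positive definite. For a constant antisymmetric matrix $A$, the field $\zeta A\bar\Omega$ is tangent to the sphere, and

$$p\to p+\zeta A\bar\Omega\qquad\text{gives}\qquad W\to W-(GA+AG^T).\tag{17}$$

The map $A\mapsto GA+AG^T$ is invertible on antisymmetric matrices, because its eigenvalues are sums of two eigenvalues of $G$.

**Lemma 10.** *The sector $\mathcal M$ is connected.*

*Proof.* Let $\mathcal M'\subset\mathcal M$ consist of the states with $\Omega$ spanning. It suffices to show that $\mathcal M'$ is path connected and dense.

Take two states of $\mathcal M'$, and points $x_1,\dots,x_N$ at which the first map has independent values. After a small deformation through spanning maps, the second map has independent values there too. A smooth homotopy between the maps traces a path of $N$-tuples in $(S^{2N-1})^N$. The dependent tuples have real codimension two, so a small change of the homotopy near the $x_k$ avoids them. This gives a path of spanning maps. Interpolate the velocities along it, and correct the charges by (17) with $\zeta=1$. The correction vanishes at both ends.

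For density, let $(\Omega,p)\in\mathcal M$. There are distinct points $x_k$ such that a choice of $\Omega(x_k)$ or $p(x_k)$ for each $k$ gives a basis. The determinant of the vectors $\Omega(x_k)+\gamma_kp(x_k)$ is then a nonzero polynomial in the $\gamma_k$. So $\Omega+\gamma p$ is spanning for some arbitrarily small real function $\gamma$. Put $r=|\Omega+\gamma p|$ and

$$\tilde\Omega=\frac{\Omega+\gamma p}r,\qquad\tilde p=r\,[p-(\bar{\tilde\Omega}\cdot p)\tilde\Omega]+(\bar\Omega\cdot p)\tilde\Omega.$$

This state is near $(\Omega,p)$ and has the same integrand in (4). It therefore lies in $\mathcal M'$. ∎

#### 3.3.4 Proof of Theorem 1

Write $X\sim X'$ if $X\leadsto X'$ and $X'\leadsto X$, for some durations. By Lemma 2(a) and transitivity, this is an equivalence relation on $\mathcal M$.

Its classes are open. Given $X$, take the force of Lemma 9. Applied to a nearby $X'\in\mathcal M$, it produces a state $Y\in\mathcal M$ near $Y_0$. By Lemma 9, $Y$ is also reached from $X$. Lemma 2(b) then gives $X\sim Y\sim X'$. By Lemma 10 there is only one class.

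Now let $X_0,X_1\in\mathcal M$, with $X_1=(\Omega_1,p_1)$. Apply Lemma 9 to $(\Omega_1,-p_1)$, in the sector with charges $-W$, and reverse time. This gives a nonempty open set $\mathcal O\subset\mathcal M$ and a time $T_1$ such that every state of $\mathcal O$ is taken exactly to $X_1$ by a regular history of duration $T_1$.

Since there is one class, some history from $X_0$ ends in $\mathcal O$. By Lemma 2(a) its duration may be increased at will. Since $\mathcal O$ is open, it may be taken regular. Joining the two regular histories proves the theorem. ∎

## 4. Consequences for the Equation of Motion

### 4.1 The Equation for Constant Charge

For a nowhere vanishing $q$, Eq. (1) says that $\Box q=Vq$ for a smooth complex $V$. The span, the charges (4) and the homotopy class of $q/|q|$ are conserved as before.

**Theorem 2.** *Two sets of smooth Cauchy data with nowhere vanishing $q$ are joined by a smooth, nowhere vanishing solution of (1) if and only if these three invariants agree.*

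*Proof.* Given data $(q_0,p_0)$, take $\beta$ as in Lemma 1 and write $q=r\Omega$, with

$$\ln r=[1-\beta(t/\epsilon)]\,\Big[\ln|q_0|+t\,\frac{\mathrm{Re}\,\bar q_0\cdot p_0}{|q_0|^2}\Big].$$

The initial data of $\Omega$ form a state. Evolve them by

$$\Box\Omega+2\,\partial^\nu(\ln r)\,\partial_\nu\Omega+(\partial_\nu\bar\Omega\cdot\partial^\nu\Omega)\Omega=0.$$

This preserves $|\Omega|=1$ and makes $\Box q$ a multiple of $q$. The estimate (7) applies, so the solution exists on $[0,\epsilon]$ for small $\epsilon$. Near $t=\epsilon$ one has $r=1$, and $q$ solves (3) with $f=0$.

Do the same backwards in time from the final data. Theorem 1 joins the two resulting states by a regular history, which also solves (1). ∎

### 4.2 Global Solutions and Singularities

Taking equal end states in Theorem 1 and repeating the history shows that **every smooth state lies on a smooth time-periodic solution of (2)**. In particular, global smooth solutions exist for data of any size. By concatenation, one global solution can also visit any prescribed sequence of states in its sector.

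If $\dim E\ge2$, the same initial state also leads to a singularity under a smooth force. The known solution [3]

$$\Omega_*=\frac{\big(2(t_*-t)x,\ (t_*-t)^2-|x|^2\big)}{(t_*-t)^2+|x|^2}\in S^3\subset E$$

has $f=0$, and its gradient diverges at $(t_*,0)$. Take a spanning map in the given homotopy class. Deform it near a small ball, keeping it spanning, so that it equals $\Omega_*(0)$ on the ball, with $t_*$ smaller than the radius. Give it the velocity of $\Omega_*$ there, and restore the charges by (17) with $\zeta=0$ on the ball. Theorem 1 reaches this state. By finite propagation speed, its continuation with $f=0$ breaks down within a time $t_*$.

### 4.3 What the Equations Predict

*Conservation laws.* Any function of the state which is constant along all smooth solutions of (2) is a function of the three invariants. No locality or continuity need be assumed.

*The four probability distributions.* Suppose $E=\mathbb C^4$, and let $P_\lambda(x)$ be any smooth positive functions with sum one. Choose phases which make the functions $\sqrt{P_\lambda}\,e^{i\theta_\lambda}$ linearly independent, and adjust the velocity by (17). Theorem 1 gives a solution with the prescribed initial data and $|q_\lambda(T,x)|^2=P_\lambda(x)$.

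*The mass-energy density.* For any positive $r(x)$, the data $(q,p)$ and $(rq,p/r)$ have the same invariants. By Theorem 2, nowhere vanishing data for (1) can evolve to *any* smooth positive density. The equation therefore selects neither an amplitude nor a spectrum of fluctuations.

*The initial conditions of [1].* These are spatially constant, so $\dim E\le2$. At least two independent constant linear combinations of the four components then vanish for all time. Within $E$, every spanning null-homotopic profile is reached.

## 5. Conclusions, Discussion, and Open Questions

The states which the equation of motion of [1] can connect have been classified. The span, the six charges and the homotopy class are conserved, and they are the only restrictions. In the language of control theory, large smooth wave maps from $\mathbb T^3$ to $S^7$ are exactly controllable within each sector by a force along the Hopf fibres alone.

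A predictive version of (2) needs one more real equation, to determine $f$. Prescribing $\phi$ does not supply it, since every history is compatible with every $\phi$. The simplest choice, $f=0$, gives the $O(8)$ sigma model, which has a well-posed local Cauchy problem but admits singularities. The counting arguments of [1] for particle masses have not been examined here.

The proof gives no estimate of the connection time. That time cannot always be small, because a component whose Cauchy data vanish on a ball of radius $R$ stays zero at the centre for a time $R$. The optimal time, and the case of a force confined to part of the torus, remain open.
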